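\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Efficient prediction in functional linear regression\\
with functional outputs and arbitrary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider prediction in the model $Y=SX+\eps$, where input and output
belong to a Hilbert space and the law of the noise is unknown and arbitrary:
it need not have a density, a symmetry or any moment. To every law we attach
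a trace class operator $V$, the inverse of its Fisher information. When
$V\neq0$, the minimax prediction risk over a Hilbert--Schmidt ball is
asymptotically Pinsker's functional at the noise level $\tr V/n$. One
predictor attains it without knowing the law of the noise or of the input,
and no condition is put on the decay of the eigenvalues. The constant
$\tr\Gamma_\eps$ of the least squares theory equals $\tr V$ only for gaussian
noise. For a generic noise $V=0$, and under the usual eigenvalue conditions
the same predictor then converges faster than the gaussian minimax rate.
We also prove a central limit theorem for the predictor, with limiting
covariance $V$.
\end{abstract}

\section{Introduction}

\subsection{The model}

The basic tool for predicting a curve from another curve is the model
$Y(t)=\int\mathcal S(s,t)X(s)\,ds+\eps(t)$, see Ramsay and Silverman (2005)
and Yao, M\"uller and Wang (2005). We write it as
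\begin{equation}\label{model}
Y=SX+\eps ,
\end{equation}
where $X$, $Y$ and $\eps$ take values in a separable real Hilbert space $H$
and $S$ is a linear operator. We observe independent copies
$(X_i,Y_i)_{i\le n}$ and a new input $X_{n+1}$, and we wish to predict
$SX_{n+1}$.

Crambes and Mas (2013) study the predictor built on $k$ principal components
of the input. They identify its variance as $\sigma_\eps^2k/n$, where
$\sigma_\eps^2$ is the trace of the covariance operator $\Gamma_\eps$ of the
noise, and they obtain a gaussian limit with covariance $\Gamma_\eps$. Their
lower bound is for gaussian noise and holds up to constants. This leaves open
what the best possible risk is for a given noise, and whether it can be
reached when that noise is unknown.

These questions matter more for curves than for scalars. A single noisy curve
contains infinitely many coordinates, and it may reveal the scale of the
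noise, or its jumps, exactly. A predictor which is linear in the outputs uses
none of this. We identify the quantity which must replace $\sigma_\eps^2$,
and we construct a predictor which attains it for every noise.

We write $(u\otimes v)h=\ip vh u$. The operator and Hilbert--Schmidt norms are
$\|\cdot\|_\infty$ and $\|\cdot\|_2$, and $\preceq$ is the usual order on
symmetric operators. The input has covariance $\Gamma=\E X\otimes X$, with
eigenelements $(\lambda_j,e_j)$, and
$\|T\|_\Gamma^2=\tr(T\Gamma T^*)=\E\|TX\|^2$. The law of $\eps$ is $Q$. The
parameter set is $\Theta=\{S:\|S\|_2\le L\}$, and the risk of a predictor
$\widehat Y$ is
\[
\R_n(\widehat Y,Q)=\sup_{S\in\Theta}\E\|\widehat Y-SX_{n+1}\|^2 .
\]
We do not center $Q$. Its location plays the part of an intercept.

\subsection{Fisher information of a functional noise}

There is no Lebesgue measure on $H$, so we define scores by integration by
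parts. A \emph{trigonometric polynomial} is a linear combination of the
functions $\cos\ip a\cdot$ and $\sin\ip a\cdot$, $a\in H$. These functions are
dense in $L^2(Q)$. We say that $\rho\in L^2(Q)$ is the \emph{score of $Q$
along $u\in H$} if
\begin{equation}\label{score}
\E\ip{\nabla f(\eps)}u=\E f(\eps)\rho(\eps)
\end{equation}
for every trigonometric polynomial $f$. A score is unique and centered. We
put $\mathcal I_Q(u)=\E\rho^2(\eps)$, and $\mathcal I_Q(u)=+\infty$ if there
is no score along $u$. In infinite dimension $\mathcal I_Q$ is infinite in
most directions, even for gaussian $Q$. The useful object is its inverse,
which we shall see is always a trace class operator.

\subsection{Estimation}

\textbf{The linear smoother.} Let $f_\mu(x)=(1-\mu/\sqrt x)_+$ and
$f_\mu(0)=0$. For a positive trace class operator $A$ with eigenvalues
$a_j$, the functional of Pinsker (1980) is
\begin{equation}\label{pinsker}
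P_A(t)=\inf_{\mu>0}\Big\{\mu^2L^2+t\sum_jf_\mu(a_j)^2\Big\},\qquad t>0 .
\end{equation}
If $A\ne0$ the minimizer exists and is unique. We set $P=P_\Gamma$ and
$r_n=P(1/n)$.

Consider a block of $m$ inputs, with $\Gamma_m=m^{-1}\sum X_i\otimes X_i$.
Let $f=f_\mu$ be the minimizing filter for $P_{\Gamma_m}(t)$, with $f=0$ if
$\Gamma_m=0$, and let $g(x)=f(x)/x$, $g(0)=0$. For $Z_1,\dots,Z_m\in H$ define
\[
\Phi_t(Z)=\frac1m\sum_{i=1}^mZ_i\otimes g(\Gamma_m)X_i,
\qquad \|T\|_{[m]}^2=\tr\big(T(\Gamma_m+I/m)T^*\big).
\]

\textbf{The correction.} We apply the smoother to corrected outputs. Given a
preliminary estimate $\widetilde S$ and a map $\psi:H\to H$, put
\begin{equation}\label{pseudo}
Z_i=\widetilde SX_i+\psi(Y_i-\widetilde SX_i)
-\frac1m\sum_{k=1}^m\psi(Y_k-\widetilde SX_k).
\end{equation}
Let $U(\widetilde S,\psi,t)$ be the point of $\Theta$ closest to $\Phi_t(Z)$
for the norm $\|\cdot\|_{[m]}$. If $\E\nabla\psi(\eps)=I$, then to first
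order $Z_i$ is $SX_i$ plus the centered noise $\psi(\eps_i)-\E\psi(\eps)$.
So we look for such a $\psi$ with the smallest variance.

\textbf{The dictionary.} Let $\tau_c(y)=y(1+\|y\|^2/c^2)^{-1/2}$ and
$\tau=\tau_1$, so that
\[
\nabla\tau(y)=\alpha(y)I-\alpha(y)^3\,y\otimes y,\qquad
\alpha(y)=(1+\|y\|^2)^{-1/2}.
\]
Let $\mathcal F$ be the linear span of the trigonometric polynomials and of
the functions $\ip a{\tau(\cdot)}$, $a\in H$. Fix an orthonormal basis
$(h_l)$ of $H$. Let $\mathcal F_0\subset\mathcal F$ be the countable set
obtained with rational coefficients and with vectors $a$ which are finite
rational combinations of the $h_l$. Enumerate as $\psi_1,\psi_2,\dots$ the maps
\[
\tau+\sum_{l\le d}f_l\,h_l,\qquad d\ge1,\quad f_l\in\mathcal F_0 .
\]
We have $\nabla\psi_j=\alpha I+K_j$ with $K_j$ Hilbert--Schmidt. Fix
$M_j\ge j$ which bounds $\sup\|\psi_j\|$, $\sup\|K_j\|_2$ and the Lipschitz
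constants of $\psi_j$ and $\nabla\psi_j$. None of these objects depends on $Q$.

\subsection{Assumptions}\label{assumptions}

\textbf{Assumption on the noise.} The noise is independent of $X$. Its law
is any Borel probability on $H$.

\textbf{Assumptions on $X$.} The input is centered, $\E\|X\|^2<\infty$ and
$\Gamma$ has infinite rank. For some $\kappa$ and every bounded operator $T$,
\begin{equation}\label{A}
\E\big|\,\|TX\|^2-\|T\|_\Gamma^2\big|^4\le\kappa\|T\Gamma T^*\|_2^4 .
\end{equation}
This holds when the Karhunen--Lo\`eve scores are independent with uniformly
bounded eighth moments (Bai and Silverstein (2010), Lemma B.26). It is thus
weaker than the moment assumption of Crambes and Mas. It implies
\begin{equation}\label{eight}
\E\|TX\|^8\le C\|T\|_\Gamma^8 .
\end{equation}
We need no spacing, convexity or rate of decay for the $\lambda_j$.

\textbf{Assumption on $S$.} We assume $S\in\Theta$, with $L$ known. This
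covers smoothness classes $\{TK:\|T\|_2\le L\}$, where $K$ is a known bounded
operator such as a Sobolev smoothing operator. It suffices to replace $X$ by
$KX$, which preserves (\ref{A}), and to assume that $K\Gamma K^*$ has infinite
rank. The operators $K$ and $\Gamma$ need not commute.

\section{Asymptotic results}

Put $\ell=\lceil\log n\rceil$ and $q=\lfloor n/\ell^2\rfloor$. Split the
sample into $\ell+1$ \emph{training blocks} of size $q$ and a \emph{main
block} of size $N=n-(\ell+1)q\sim n$.

\begin{definition}\label{def}
The predictor $\widehat Y_{n+1}=\widehat S_nX_{n+1}$ is built in three steps.
\begin{enumerate}
\item Start from $S_0=0$. For $k=1,\dots,\ell$ compute
$S_k=U(S_{k-1},\tau_\ell,4\ell^2/q)$ on block $k$. Set $\widetilde S=S_\ell$.
\item On block $\ell+1$ compute $\widehat\eps_i=Y_i-\widetilde SX_i$ and the
averages $\widehat A_j$ of the $\nabla\psi_j(\widehat\eps_i)$. Call $j$
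admissible if $M_j\le\ell$ and $\widehat A_j$ is invertible with
$\|\widehat A_j^{-1}\|_\infty\le\ell$. Let $\widehat v_j$ be the trace of the
empirical covariance of the $\widehat A_j^{-1}\psi_j(\widehat\eps_i)$. For the
first admissible $j$ minimizing $\widehat v_j$, set
\[
\widehat\psi=\widehat A_j^{-1}\psi_j,\qquad
\widehat\sigma^2=\widehat v_j+1/\ell .
\]
If no $j$ is admissible, set $\widehat\psi=0$ and $\widehat\sigma^2=1/\ell$.
\item On the main block compute
$\widehat S_n=U(\widetilde S,\widehat\psi,\widehat\sigma^2/N)$.
\end{enumerate}
\end{definition}

The assumptions of subsection \ref{assumptions} are in force from now on.

\subsection{Mean square prediction error and optimality}

The first result says that every law on $H$ satisfies a version of the
gaussian integration by parts formula.

\begin{theorem}\label{thV}
For every Borel probability $Q$ on $H$ there is a centered
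$\psi_Q\in L^2(Q;H)$ whose covariance $V=V_Q$, a trace class operator, has
the following properties.
\begin{enumerate}
\item[(a)] $\E f(\eps)\psi_Q(\eps)=V\,\E\nabla f(\eps)$ for every bounded
$C^1$ function $f$ with bounded gradient.
\item[(b)] $\mathcal I_Q(u)=\|V^{-1/2}u\|^2$ if $u\in V^{1/2}H$, and
$\mathcal I_Q(u)=+\infty$ otherwise.
\item[(c)] If $\E\|\eps\|^2<\infty$ then $V\preceq\Gamma_\eps$, with equality
if and only if $Q$ is gaussian.
\item[(d)] $V=0$ if $Q$ has an atom. The set $\{Q:V_Q=0\}$ is a dense
$G_\delta$ for the topology of weak convergence.
\end{enumerate}
\end{theorem}

Property (b) determines $V$. Our main result is that $\tr V$ governs the
prediction risk.

\begin{theorem}\label{main}
Let $Q$ be any Borel probability on $H$.
\begin{enumerate}
\item[(a)] For every $\sigma^2>\tr V$,
\[
\limsup_{n\to\infty}\frac{\R_n(\widehat Y_{n+1},Q)}{P(\sigma^2/n)}\le1 .
\]
\item[(b)] If $V\neq0$, then
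\[
\R_n(\widehat Y_{n+1},Q)\sim\inf_{\widehat Y}\R_n(\widehat Y,Q)
\sim P\Big(\frac{\tr V}n\Big),
\]
where the infimum is over all predictors, including those which use the
knowledge of $Q$ and of the law of $X$.
\end{enumerate}
\end{theorem}

The next Corollary makes the risk explicit and measures the loss incurred by
least squares methods. We call a predictor \emph{linear} if it has the form
$\sum_iB_iY_i$, where the bounded operators $B_i$ depend only on the inputs.
Principal component and ridge predictors with deterministic tuning are linear.

\begin{corollary}\label{cor}
If $\lambda_j\sim cj^{-a}$ with $a>1$, then for every $Q$
\[
\lim_{n\to\infty}n^{\frac a{a+1}}\,\R_n(\widehat Y_{n+1},Q)
=\big((a+1)cL^2\big)^{\frac1{a+1}}\Big(\frac{a\tr V}{a+2}\Big)^{\frac a{a+1}} .
\]
If $\lambda_j=e^{-aj}$, then $n\R_n(\widehat Y_{n+1},Q)/\log n\to\tr V/a$.
If $Q$ is centered with $0<\tr\Gamma_\eps<\infty$, every sequence of linear
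predictors has risk at least $(1+o(1))P(\tr\Gamma_\eps/n)$.
\end{corollary}

For these spectra, linear predictors miss the optimal constant for every
non-gaussian noise with finite variance. When $V=0$ they miss the optimal rate
as well. The operator $V$ is easy to compute for the usual noise processes.

\begin{proposition}\label{ex}
\begin{enumerate}
\item[(a)] Let $\eps=RG$, where $G$ is centered gaussian with covariance $C_G$
of infinite rank, and $R>0$ is independent of $G$ with $\E R^{-2}<\infty$.
Then $V=C_G/\E R^{-2}$.
\item[(b)] Let $H=L^2([0,1])$ and let $\eps$ be the sum of a Brownian motion
and an independent compound Poisson process. Then $V$ is the covariance of the
Brownian motion.
\item[(c)] Let $\eps=\sum_l\sqrt{\gamma_l}\,\eta_lh_l$, with $\gamma_l>0$ and
independent $\eta_l$ having Fisher informations $I_l\in(0,+\infty]$. Then
$V=\sum_l(\gamma_l/I_l)\,h_l\otimes h_l$.
\end{enumerate}
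\end{proposition}

By (a), a Student process with any number of degrees of freedom, even a Cauchy
process, gives exactly the minimax risk of the underlying gaussian process.
This is false for scalar outputs. By (b), jumps cost nothing, whatever their
size. By (c), $V=0$ when the scores of the noise are uniform.

Theorem \ref{main} is uniform in $S$ but pointwise in $Q$. This cannot be
avoided: the gain at $V=0$ is never locally uniform, even among finitely
supported laws.

\begin{proposition}\label{nonunif}
For every nonempty weakly open set $\mathcal U$ of laws on $H$,
\[
\liminf_{n\to\infty}\frac1{r_n}\inf_{\widehat Y}\
\sup_{Q\in\mathcal U,\ Q\text{ finitely supported}}\R_n(\widehat Y,Q)>0 .
\]
\end{proposition}

\subsection{Weak convergence}

Let $\overline S_n=\Phi_t(Z)$ be the estimate of step 3 before projection on
$\Theta$, and let $f$ and $g$ be its filters. With $i$ ranging over the main
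block, put
\[
c_i=N^{-1}\ip{g(\Gamma_N)X_i}{X_{n+1}},\qquad s_n^2=\sum_ic_i^2 .
\]

\begin{theorem}\label{clt}
Suppose that $V\ne0$ and $\liminf_{t\to0}P(2t)/P(t)>1$. Then for $S\in\Theta$,
\[
s_n^{-1}\big[\overline S_nX_{n+1}-Sf(\Gamma_N)X_{n+1}\big]
\overset w\longrightarrow\mathcal G_V\quad\text{in }H,
\]
where $\mathcal G_V$ is centered gaussian with covariance $V$.
\end{theorem}

The condition on $P$ holds for both spectra of Corollary \ref{cor}. The
centering is the smoothed target, since the bias need not be negligible at the
minimax tuning. The limit has covariance $V\preceq\Gamma_\eps$, and it is
gaussian even if the noise has no mean.

\subsection{Comparison with existing results - Conclusion}

Optimal rates with functional outputs were obtained by Crambes and Mas (2013),
Lian (2015) and Imaizumi and Kato (2018). Recent analyses of spectral filters,
by Cheng (2026) and by Kim, Fu, Bartlett, Lee and Wu (2026), concern
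estimators which are linear in the outputs. Peng, Liu and Lian (2024) obtain
rates for a Huber estimator with scalar outputs and heavy tails. We are not
aware of an earlier exact minimax constant for non-gaussian functional outputs.

The closest ideas come from the scalar theory. Adaptation to an unknown error
law goes back to Stein (1956), Stone (1975) and Bickel (1982). We borrow from
that theory the one-step correction and the splitting of the sample. Choosing
$\psi$ by its variance rests on the variational form of Fisher information
(Huber (1981)), which Feng, Kao, Xu and Samworth (2024) use for convex
$M$-estimation. Efromovich (1996) obtains Pinsker's constant with Fisher
information in regular scalar regression models. Definition (\ref{score}) is
the logarithmic derivative of the theory of differentiable measures (Bogachev
(2010)). Our lower bound uses the van Trees inequality (Gill and Levit (1995)).

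What is new is the treatment of an arbitrary infinite-dimensional noise. There
is then no density to estimate, the information form is infinite on most
directions, and its inverse may have any rank, including zero. Theorems
\ref{thV} and \ref{main} cover all these cases with one predictor.

Some limits should be stated. We assume that $\eps$ is independent of $X$,
which is stronger than $\E(\eps|X)=0$. The parameter class is an ellipsoid,
and we do not adapt to $L$ or $K$. When $V=0$ we prove an improvement but do
not determine the rate for known $Q$. Finally, the dictionary is a theoretical
device and we make no claim about its numerical performance.

\section{Mathematical derivations}

Constants $C$ and terms $o(\cdot)$ may depend on $L$, $Q$ and the law of $X$,
but never on $S\in\Theta$. Statements are for $n$ large enough. Expanding the
fourth power gives, for independent centered Hilbert valued $W_i$,
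\begin{equation}\label{four}
\E\Big\|\sum W_i\Big\|^4\le3\Big(\sum(\E\|W_i\|^4)^{1/2}\Big)^2 .
\end{equation}

\subsection{Preliminary material}

\begin{lemma}\label{LP}
Let $\mu$ be the minimizer in (\ref{pinsker}) and $f_j=f_\mu(a_j)$. Then
\begin{equation}\label{foc}
\mu^2L^2=t\sum f_j(1-f_j),\qquad P_A(t)=t\sum f_j,\qquad
t\sum_{f_j>0}\frac{f_j^2}{a_j}\le\frac{L^2}4 .
\end{equation}
We have $P(t)\le P(ct)\le cP(t)$ for $c\ge1$. Moreover $r_n\le Cn^{-1/2}$ and
$nr_n\to\infty$. If $A\preceq(1+d)B+d\theta I$ with $d,\theta\ge0$, then
\begin{equation}\label{pert}
P_A(t)\le(1+d)P_B(t)+d\theta L^2 .
\end{equation}
\end{lemma}

\textbf{Proof:} The first identity is the first order condition in $\mu$, and
the second follows from it. When $f_j>0$ we have $1/a_j=(1-f_j)^2/\mu^2$, and
$f_j(1-f_j)\le1/4$ gives the third. The bounds on $P(ct)$ are clear from
(\ref{pinsker}). Since $f_\mu(x)^2\le x/\mu^2$, we get
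$P(t)\le2L(t\tr\Gamma)^{1/2}$. Hence $\mu\to0$ as $t\to0$, and
$P(t)/t=\sum f_j\to\infty$ because $\Gamma$ has infinite rank.

For (\ref{pert}), the ordered eigenvalues satisfy $a_j\le(1+d)b_j+d\theta$.
Given $\mu>0$, put $\nu^2=(1+d)\mu^2+d\theta$. If $b_j\le\mu^2$ then
$a_j\le\nu^2$, and otherwise $\nu^2/a_j\ge\mu^2/b_j$. In both cases
$f_\nu(a_j)\le f_\mu(b_j)$. Use $\nu$ in (\ref{pinsker}) for $A$ and minimize
over $\mu$. \hfill$\square$\medskip

We next compare $\Gamma_m$ with $\Gamma$. We use Theorem 2 of Abdalla and
Zhivotovskiy (arXiv:2205.08494). Let $W_i$ be independent copies of a centered
vector of $\mathbb R^p$ with covariance $\Sigma$, whose linear forms have
equivalent $L^8$ and $L^2$ norms. Let $W_i'$ be $W_i$ multiplied by the
indicator of $\|W_i\|^2\le(m\|\Sigma\|_\infty\tr\Sigma)^{1/2}$. If
$m\ge C\tr\Sigma/\|\Sigma\|_\infty$, then
\begin{equation}\label{AZ}
\E\Big\|\frac1m\sum_{i\le m}W_i'\otimes W_i'-\E W_1'\otimes W_1'\Big\|_\infty
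\le C\Big(\frac{\|\Sigma\|_\infty\tr\Sigma}m\Big)^{1/2},
\end{equation}
where $C$ depends only on the equivalence constant.

\begin{lemma}\label{LD}
Let $G_m=\Gamma+I/m$ and
$D_m=\|G_m^{-1/2}(\Gamma_m-\Gamma)G_m^{-1/2}\|_\infty$. Then $\E D_m^2\to0$, and
\begin{equation}\label{PN}
P_{\Gamma_m}(t)\le(1+D_m)P(t)+D_mL^2/m .
\end{equation}
For each $\eta\in(0,1]$ there is $c>0$ such that, for $m$ large, the event
$\mathcal E_m(\eta)=\{\Gamma\preceq(1+\eta)(\Gamma_m+I/m)\}$ has probability
at least $1-e^{-cm}$.
\end{lemma}

\textbf{Proof:} The vector $W=G_m^{-1/2}X$ has covariance $\Sigma\preceq I$,
with $\|\Sigma\|_\infty\to1$. Its trace $d$ satisfies
$d/m=\sum\lambda_j/(1+m\lambda_j)\to0$. By (\ref{A}),
$\E|\|W\|^2-d|^4\le\kappa d^2$. The level
$b=(md\|\Sigma\|_\infty)^{1/2}$ eventually exceeds $2d$, so
\[
\E\|W\|^2\mathbf 1_{\{\|W\|^2>b\}}\le16\kappa d^2/b^3\to0 .
\]
Together with (\ref{AZ}) this gives $\E D_m\to0$. The bounds do not involve the
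dimension, so they pass from finite rank projections of $W$ to $W$. The
Hoffmann-J{\o}rgensen inequality (Ledoux and Talagrand (1991), Theorem 6.20)
now gives
\[
\|D_m\|_{L^2}\le C\E D_m+\frac Cm\Big(1+\big\|\max_i\|W_i\|^2\big\|_{L^2}\Big)
\le C\E D_m+\frac{C\big(1+d+(m\kappa d^2)^{1/4}\big)}m\to0 .
\]
Display (\ref{PN}) follows from $\Gamma_m\preceq\Gamma+D_mG_m$ and (\ref{pert}).

For $\|h\|\le1$ and $B>0$, the variable $\min(\ip Wh^2,B)$ has mean at least
$\ip{\Sigma h}h-C/B$, by (\ref{eight}). By symmetrization and contraction, the
expected supremum over $h$ of the deviation of its empirical mean is at most
$C(Bd/m)^{1/2}$. Fix $B$ large and apply the bounded differences inequality.
With probability at least $1-e^{-cm}$ we get
$\Gamma-\Gamma_m\preceq(\eta/2)G_m$, which implies $\mathcal E_m(\eta)$.
\hfill$\square$

\begin{lemma}\label{LS}
Fix a block of $m$ inputs and $t>0$. Put $\Lambda=1+L^2/(4mt)$ and
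$w_i=m^{-2}\|(\Gamma_m+I/m)^{1/2}g(\Gamma_m)X_i\|^2$. Then
$\Phi_t((SX_i)_i)=Sf(\Gamma_m)$ and, for $S\in\Theta$ and $y_i\in H$,
\begin{gather}
\|Sf(\Gamma_m)-S\|_{[m]}^2+mt\sum w_i\le P_{\Gamma_m}(t)+2L^2/m,\label{bv}\\
\|\Phi_t(y)\|_{[m]}^2\le\frac\Lambda m\sum\|y_i\|^2,\qquad
w_i\le\frac\Lambda m .\label{op}
\end{gather}
If the $y_i$ are independent and centered given the inputs, the conditional
mean of $\|\Phi_t(y)\|_{[m]}^2$ is $\sum w_i\E(\|y_i\|^2|\text{inputs})$.
\end{lemma}

\textbf{Proof:} Let $x_i=m^{-1}(\Gamma_m+I/m)^{1/2}g(\Gamma_m)X_i$. Then
$w_i=\|x_i\|^2$ and $\|\Phi_t(y)\|_{[m]}=\|\sum y_i\otimes x_i\|_2$, which
gives the last assertion. The nonzero eigenvalues of $\sum x_i\otimes x_i$ are
$m^{-1}(f_j^2+f_j^2/(ma_j))$, where the $a_j$ are those of $\Gamma_m$. By
(\ref{foc}) each is at most $\Lambda/m$, which proves (\ref{op}). Summing them
gives $mt\sum w_i\le t\sum f_j^2+L^2/(4m)$. Finally
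$(1-f(x))^2(x+1/m)\le\mu^2+1/m$ for all $x\ge0$, so the first term in
(\ref{bv}) is at most $L^2(\mu^2+1/m)$. \hfill$\square$\medskip

We now construct $\psi_Q$. Let $\mathcal K$ be the closure in $L^2(Q)\times H$
of the pairs $(f-\E f(\eps),\E\nabla f(\eps))$, $f\in\mathcal F$. By dominated
convergence, $\mathcal F_0$ gives the same closure. Let
$\mathcal N=\{\varphi:(\varphi,0)\in\mathcal K\}$, and let $\Pi$ be the
orthogonal projection of $L^2(Q)$ on $\mathcal N$.

The operator $A=\E\nabla\tau(\eps)$ satisfies
$A\succeq\E\alpha(\eps)^3\,I$, so it is invertible for every $Q$. The map
$\tau^\circ=A^{-1}(\tau-\E\tau(\eps))$ is bounded, and
$(\ip h{\tau^\circ},h)\in\mathcal K$ for all $h$. Define
\[
\psi_Q=\tau^\circ-\sum_l\big(\Pi\ip{h_l}{\tau^\circ}\big)h_l,\qquad
V=\E\,\psi_Q(\eps)\otimes\psi_Q(\eps).
\]
Then $\tr V\le\E\|\tau^\circ(\eps)\|^2<\infty$. The function $\ip h{\psi_Q}$ is
orthogonal to $\mathcal N$, and $(\ip h{\psi_Q},h)\in\mathcal K$. For any
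$(\varphi,h)\in\mathcal K$ the difference $\varphi-\ip h{\psi_Q}$ therefore
lies in $\mathcal N$, so that
\begin{equation}\label{orth}
\E\varphi\psi_Q=Vh,\qquad
\E\varphi^2=\ip{Vh}h+\E(\varphi-\ip h{\psi_Q})^2 .
\end{equation}

\begin{lemma}\label{Ldict}
Let $A_j=\E\nabla\psi_j(\eps)$. When $A_j$ is invertible, put
$\psi_j^\circ=A_j^{-1}(\psi_j-\E\psi_j(\eps))$ and
$v_j=\E\|\psi_j^\circ(\eps)\|^2$. Then
\[
v_j=\tr V+\E\|\psi_j^\circ(\eps)-\psi_Q(\eps)\|^2,\qquad\inf_jv_j=\tr V .
\]
\end{lemma}

\textbf{Proof:} We have $(\ip{h_l}{\psi_j^\circ},h_l)\in\mathcal K$. Summing the
second identity of (\ref{orth}) over $l$ gives the first claim.

For the second, truncate the series defining $\psi_Q$ at a large $d$. Choose
$f_l\in\mathcal F_0$ such that $(f_l-\E f_l,\E\nabla f_l)$ is close to
$(\Pi\ip{h_l}{\tau^\circ},0)$, and let $\phi=\sum_{l\le d}f_lh_l$. The map
$\tau-A\phi$ has mean derivative $A(I-\E\nabla\phi)$. Its normalized version is
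$(I-\E\nabla\phi)^{-1}(\tau^\circ-\phi+\E\phi)$, which is as close to $\psi_Q$
in $L^2(Q;H)$ as we wish. Approximating each $Ah_l$ by a finite rational
combination of basis vectors turns $\tau-A\phi$ into an element of the
dictionary, at an arbitrarily small cost. \hfill$\square$

\subsection{Proofs of the main results}

\textbf{Proof of Theorem \ref{thV}:} Let $\rho$ be a score along $u$.
Trigonometric polynomials are stable under translation, so they satisfy
\begin{equation}\label{shift}
\E f(\eps+su)-\E f(\eps)=\int_0^s\E f(\eps+ru)\rho(\eps)\,dr .
\end{equation}
Finite signed measures are determined by their Fourier transforms. Hence
(\ref{shift}) holds for all bounded Borel $f$. Differentiating at $s=0$ extends
(\ref{score}) to bounded $C^1$ functions with bounded gradient. We also obtain
\begin{equation}\label{TV}
|\PP(\eps+su\in B)-\PP(\eps\in B)|\le|s|\,\E|\rho(\eps)|
\quad\text{for all Borel }B .
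\end{equation}

By (\ref{orth}), $\ip w{\psi_Q}$ is the score along $Vw$, and this proves (a).
It also gives $\mathcal I_Q(u)=\|V^{-1/2}u\|^2$ on $VH$, and then on $V^{1/2}H$
by taking $L^2$ limits of scores. Conversely, if $\rho$ is a score along $u$,
then $\ip uh=\E\varphi\rho$ for all $(\varphi,h)\in\mathcal K$. Taking
$\varphi=\ip h{\psi_Q}$ gives $|\ip uh|\le\|\rho\|_{L^2}\|V^{1/2}h\|$ for all
$h$. Thus $u\in V^{1/2}H$, and (b) is proved.

Suppose that $\E\|\eps\|^2<\infty$. Apply (a) to $\ip h{\tau_c}$ and let
$c\to\infty$. We get $\E\,\psi_Q(\eps)\otimes\eps=V$, so $\Gamma_\eps-V$ is the
covariance of $\eps-\psi_Q(\eps)$. If it vanishes, then
$\psi_Q(\eps)=\eps-\E\eps$. By (a) the characteristic function $\chi$ of
$\ip a{\eps-\E\eps}$ then solves $\chi'(s)=-s\ip{Va}a\chi(s)$, so $Q$ is
gaussian. The converse is the case $R=1$ in the next proof, where no rank
condition is needed.

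If $Q$ has an atom and a score along some $u\neq0$, then (\ref{TV}) produces
uncountably many atoms. So $V=0$ for laws with an atom, and these laws are
dense. The map $Q\mapsto A_j$ is continuous from the weak topology to the
operator norm, since $\alpha$ and $K_j$ are bounded and continuous. Hence $v_j$
is continuous on the open set where $A_j$ is invertible. By Lemma \ref{Ldict},
$\tr V_Q$ is upper semicontinuous, so its zero set is a $G_\delta$.
\hfill$\square$\medskip

\textbf{Proof of Proposition \ref{ex}:} (a) If $u\in C_G^{1/2}H$, then $G$ has
a score $\rho_u(G)$ with variance $\|C_G^{-1/2}u\|^2$. Conditioning on $R$
shows that $\rho_u(G)/R$ satisfies (\ref{score}). The law of large numbers,
applied to the Karhunen--Lo\`eve coordinates, shows that $R$ is a function of
$\eps$. So $\rho_u(G)/R$ is the score, and
$\mathcal I_Q(u)=\|C_G^{-1/2}u\|^2\,\E R^{-2}$. If $u\notin C_G^{1/2}H$, choose
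$a_k$ with $\ip{a_k}u=1$ and $\sum\ip{C_Ga_k}{a_k}<\infty$. Then
$\ip{a_k}{\eps+su}\to s$ almost surely, and (\ref{TV}) excludes a score.

(b) The jump part is a function of $\eps$. So along a Cameron--Martin direction
the Brownian score is the score of $Q$. Take any other $u$, and $s\neq0$. The
law of the Brownian motion shifted by $su$ is singular to the Brownian law. It
is also singular to the law of $\eps$ given at least one jump, because the
jump times have no atoms. The probability of no jump is positive, so
(\ref{TV}) fails for small $s$.

(c) If $\rho$ is a score along $u=\sum u_lh_l$, then $\E(\rho|\eta_l)$ is the
score of $\sqrt{\gamma_l}\,\eta_l$ along $u_l$. These variables are orthogonal,
so $\sum u_l^2I_l/\gamma_l\le\mathcal I_Q(u)$, with $0\cdot\infty=0$.
Conversely, when this sum is finite, the marginal scores add up in $L^2$ to a
score along $u$. \hfill$\square$\medskip

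The upper bound rests on a decomposition of the corrected outputs. Fix
$\widetilde S$ and $\psi$, independent of the block. Put
$\overline\psi(y)=\E\psi(\eps+y)$ and
\[
\delta_i=(S-\widetilde S)X_i,\qquad
\xi_i=\psi(\eps_i+\delta_i)-\overline\psi(\delta_i),\qquad
b_i=\overline\psi(\delta_i)-\overline\psi(0)-\delta_i .
\]
Writing $\bar\delta,\bar\xi,\bar b$ for averages over the block, (\ref{pseudo})
becomes
\begin{equation}\label{dec}
Z_i=SX_i+\xi_i+(b_i-\bar b)-\bar\delta-\bar\xi .
\end{equation}
Given the inputs, the $\xi_i$ are independent and centered. If $\nabla\psi$ is
$M$-Lipschitz, then
\begin{equation}\label{taylor}
\|b_i\|\le\|\E\nabla\psi(\eps)-I\|_\infty\|\delta_i\|+M\|\delta_i\|^2 .
\end{equation}
Projection on the convex set $\Theta$ does not increase the
$\|\cdot\|_{[m]}$ distance to $S$. Hence
\begin{equation}\label{proj}
\|U(\widetilde S,\psi,t)-S\|_\Gamma^2\le(1+\eta)\|\Phi_t(Z)-S\|_{[m]}^2
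\quad\text{on }\mathcal E_m(\eta),
\end{equation}
and the left side is always at most $4L^2\|\Gamma\|_\infty$.

\begin{lemma}\label{Lpilot}
The error $\Delta=\|\widetilde S-S\|_\Gamma$ of step 1 satisfies
$\E\Delta^4\le C\ell^8r_n^2$.
\end{lemma}

\textbf{Proof:} Let $\Delta_k=\|S_k-S\|_\Gamma$, and condition on the first
$k-1$ blocks. In block $k$ we have $\psi=\tau_\ell$ and $qt=4\ell^2$, so
$\|\xi_i\|^2\le qt$ and $\Lambda\le2$. By (\ref{four}), (\ref{bv}) and
(\ref{PN}), the $L^4$ norm of $\|\Phi_t((SX_i+\xi_i)_i)-S\|_{[q]}$ is at most
$C(P(t)+1/q)^{1/2}\le C\ell^2\sqrt{r_n}$.

The derivative $\nabla\tau_\ell$ is $C/\ell$-Lipschitz, and
\[
\|\E\nabla\tau_\ell(\eps)-I\|_\infty\le C\,\E\min(1,\|\eps\|/\ell)\to0 .
\]
Since $\Delta_{k-1}\le C$, (\ref{taylor}) and (\ref{eight}) give
$\|b_i\|_{L^4}=o(1)\Delta_{k-1}$. By (\ref{four}),
$\|\bar\delta\|_{L^4}\le C\Delta_{k-1}/\sqrt q$ and
$\|\bar\xi\|_{L^4}\le C\ell/\sqrt q$. Apply (\ref{op}) to these terms of
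(\ref{dec}), use (\ref{proj}) with $\eta=1$, and remove the conditioning:
\[
\|\Delta_k\|_{L^4}\le o(1)\|\Delta_{k-1}\|_{L^4}+C\ell^2\sqrt{r_n},
\]
uniformly in $k$. The factor $o(1)$ is eventually below $1/e$, and
$e^{-\ell}\le1/n$. Iterating $\ell$ times proves the Lemma. \hfill$\square$

\begin{lemma}\label{Lsel}
Put $\widehat\psi^\circ=\widehat\psi-\int\widehat\psi\,dQ$. There is an event
$\mathcal T$, determined by the training blocks, with
$\PP(\mathcal T^c)=o(r_n)$, on which $\Delta\le n^{-1/16}$ and
\begin{gather*}
\Big\|\int\nabla\widehat\psi\,dQ-I\Big\|_\infty\le n^{-1/20},\qquad
\int\|\widehat\psi^\circ-\psi_Q\|^2dQ=o(1),\\
\int\|\widehat\psi^\circ\|^2dQ\le\widehat\sigma^2\le\tr V+o(1).
\end{gather*}
The terms $o(1)$ are deterministic.
\end{lemma}

\textbf{Proof:} Lemma \ref{Lpilot} and $r_n\le Cn^{-1/2}$ give
\[
\PP(\Delta>n^{-1/16})\le C\ell^8n^{1/4}r_n^2=o(r_n).
\]
Condition on $\widetilde S$, with $\Delta\le n^{-1/16}$. At most $\ell$ indices
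satisfy $M_j\le\ell$. For each of them consider $(\alpha,K_j)$, with values in
the Hilbert sum of $\mathbb R$ and the Hilbert--Schmidt operators. If
$\|A_j^{-1}\|_\infty\le2\ell$, consider also $A_j^{-1}\psi_j$ and its squared
norm. These functions are bounded by $C\ell^4$. By (\ref{four}), outside an
event of probability $o(1/n)$, all their averages over the $\widehat\eps_i$ are
within $n^{-1/16}$ of their conditional means. Let $\mathcal T$ be the event
that this holds and that $\Delta\le n^{-1/16}$.

The functions $\nabla\psi_j$, $A_j^{-1}\psi_j$ and $\|A_j^{-1}\psi_j\|^2$ are
$C\ell^4$-Lipschitz. So their conditional means are within $C\ell^4\Delta$ of
their means under $Q$. In particular
$\|\widehat A_j-A_j\|_\infty\le C\ell^4n^{-1/16}$ on $\mathcal T$. Every
admissible $j$ therefore has $\|A_j^{-1}\|_\infty\le2\ell$, and
\[
\|\widehat A_j^{-1}A_j-I\|_\infty
+\sup\|(\widehat A_j^{-1}-A_j^{-1})\psi_j\|
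+|\widehat v_j-v_j|\le\ell^Cn^{-1/16}.
\]
Each fixed $j$ with $A_j$ invertible is admissible on $\mathcal T$ for large
$n$. By Lemma \ref{Ldict}, the selected index thus has $v_j=\tr V+o(1)$ and
$\E\|\psi_j^\circ-\psi_Q\|^2=o(1)$. All claims follow, since
$\ell^Cn^{-1/16}$ is negligible with respect to $n^{-1/20}$ and to $1/\ell$.
\hfill$\square$

\begin{proposition}\label{lin}
On the main block, with $t=\widehat\sigma^2/N$ and
$\xi_i^0=\widehat\psi^\circ(\eps_i)$,
\[
\E\,\mathbf 1_{\mathcal T}\,
\big\|\Phi_t(Z)-Sf(\Gamma_N)-\Phi_t(\xi^0)\big\|_{[N]}^2=o(r_n).
\]
\end{proposition}

\textbf{Proof:} Both $\widehat\psi$ and $\nabla\widehat\psi$ are
$\ell^2$-Lipschitz. On $\mathcal T$ we have $1/\ell\le\widehat\sigma^2\le C$.
Hence $\Lambda\le C\ell$ and $\Lambda\widehat\sigma^2\le C$, and (\ref{bv}) and
(\ref{PN}) give $\E\mathbf 1_{\mathcal T}\sum w_i\le C\ell r_n$. Lemma
\ref{Lpilot} gives $\E\Delta^2\le C\ell^4r_n$ and
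$\E\Delta^4\le C\ell^8n^{-1/2}r_n$. By (\ref{dec}) there are four terms to
bound.

Given the training blocks and the inputs, the variables $\xi_i-\xi_i^0$ are
independent and centered, with variances at most $\ell^4\|\delta_i\|^2$. We use
$x\le n^{-1/8}+n^{1/8}x^2$ and $w_i\le\Lambda/N$. Their contribution is at most
\[
\ell^4\,\E\mathbf 1_{\mathcal T}\sum w_i\|\delta_i\|^2
\le C\ell^5\big(n^{-1/8}r_n+n^{1/8}\E\Delta^4\big)=o(r_n).
\]
The other three terms are bounded through (\ref{op}). By (\ref{taylor}) and
Lemma \ref{Lsel}, the $b_i-\bar b$ contribute at most
$C\ell(n^{-1/10}\E\Delta^2+\ell^4\E\Delta^4)=o(r_n)$. The term $\bar\delta$
contributes at most $C\ell\,\E\Delta^2/N=o(r_n)$. The term $\bar\xi$
contributes at most
\[
\frac2N\,\E\mathbf 1_{\mathcal T}\Lambda(\widehat\sigma^2+\ell^4\Delta^2)
\le\frac Cn=o(r_n).\qquad\square
\]

\textbf{Proof of Theorem \ref{main}:} \emph{Upper bound.} Fix $\sigma^2>\tr V$.
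On $\mathcal T$ the variance of $\xi_i^0$ is at most $Nt=\widehat\sigma^2$, and
$\widehat\sigma^2\le\sigma^2$ for large $n$. Condition on the training blocks
and the inputs, and apply (\ref{bv}) and (\ref{PN}):
\[
\E\mathbf 1_{\mathcal T}\|Sf(\Gamma_N)+\Phi_t(\xi^0)-S\|_{[N]}^2
\le(1+\E D_N)P(\sigma^2/N)+C/N=(1+o(1))P(\sigma^2/n).
\]
We have $P(\sigma^2/n)\ge\min(1,\sigma^2)r_n$. So by Proposition \ref{lin} the
same bound holds for $\Phi_t(Z)-S$. Apply (\ref{proj}) on
$\mathcal T\cap\mathcal E_N(\eta)$. The complement of this event has
probability $o(r_n)$, and $\|\widehat S_n-S\|_\Gamma$ is bounded there. Letting
$\eta\to0$ proves (a). If $V\ne0$, let $\sigma^2$ decrease to $\tr V$ and use
$P(ct)\le cP(t)$ to get the upper bound in (b).

\emph{Lower bound.} Now put $\sigma^2=\tr V>0$. Let $u_1,\dots,u_d$ be
orthonormal eigenvectors of $V$, with eigenvalues $\nu_l>0$. The score along
$u_l$ is $\rho_l=\ip{u_l}{\psi_Q}/\nu_l$, and its variance is $1/\nu_l$. Let
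$f_j=f_\mu(\lambda_j)$ be optimal for $P(\sigma^2/n)$. For the finitely many
$j$ with $f_j>0$, put
\[
\omega_j=\frac{f_j}{n\lambda_j(1-f_j)} .
\]
By (\ref{foc}), $\sigma^2\sum\omega_j=L^2$. Fix $\gamma\in(0,1/2)$ and
$0<\beta<\gamma^2/2$. Let $J$ be the set of these $j$ for which
$\sigma^2\omega_j\le\beta L^2$. At most $1/\beta$ indices are discarded.

We take $S=\sum_{j\in J,\,l\le d}s_{jl}\,u_l\otimes e_j$. Let $\pi$ be the
density under which the $s_{jl}$ are independent centered gaussian, with
variances $p_{jl}=(1-2\gamma)\nu_l\omega_j\le\beta L^2$. Choose a smooth
$\chi:\mathbb R\to[0,1]$, equal to $1$ below $1-\gamma$ and to $0$ above $1$,
with $|\chi'|\le2/\gamma$. Our prior has density
\[
\widetilde\pi=z^{-1}\,\pi\;\chi(\|S\|_2^2/L^2)^2,
\]
where $z$ is the normalizing constant. It is supported by $\Theta$. Under $\pi$
the variable $\|S\|_2^2$ has mean at most $(1-2\gamma)L^2$ and variance at most
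$2\beta L^4$. Hence $z\ge1-2\beta/\gamma^2$. By the triangle inequality in
$L^2(\pi)$, the Fisher information of $\widetilde\pi$ in $s_{jl}$ is at most
\[
\frac1z\Big(p_{jl}^{-1/2}+\frac{8p_{jl}^{1/2}}{\gamma L^2}\Big)^2
\le\frac B{\nu_l\omega_j},\qquad
B=\frac{(1+8\beta/\gamma)^2}{(1-2\gamma)(1-2\beta/\gamma^2)}\ge1 .
\]

Here is the van Trees argument, in a form which needs no density for $Q$. Put
\[
T=\sum_{i\le n}\ip{X_i}{e_j}\rho_l(\eps_i)
+\partial_{s_{jl}}\log\widetilde\pi .
\]
Let $F$ be a trigonometric polynomial of $(X_i,Y_i)_{i\le n}$. By
(\ref{score}),
\[
\partial_{s_{jl}}\E(F|S)
=\E\Big(F\sum_i\ip{X_i}{e_j}\rho_l(\eps_i)\Big|S\Big).
\]
Integrating by parts in $s_{jl}$ gives $\E FT=0$. By density this holds for
every square integrable statistic $F$. We also have $\E s_{jl}T=-1$ and
$\E T^2\le(n\lambda_j+B/\omega_j)/\nu_l$. The Cauchy--Schwarz inequality yields
\[
\lambda_j\E(F-s_{jl})^2\ge\frac{\nu_l\lambda_j}{n\lambda_j+B/\omega_j}
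\ge\frac{\nu_lf_j}{Bn}.
\]

Given the sample, a predictor is a function of $x=X_{n+1}$. The functions
$\lambda_j^{-1/2}\ip x{e_j}u_l$ are orthonormal for the law of $X$, and $Sx$
has coefficients $\lambda_j^{1/2}s_{jl}$ on them. By Bessel's inequality and
(\ref{foc}), every predictor satisfies
\[
\R_n(\widehat Y,Q)\ge\frac{\sum_{l\le d}\nu_l}{Bn}\sum_{j\in J}f_j
\ge\frac{\sum_{l\le d}\nu_l}{B\sigma^2}
\Big(P(\sigma^2/n)-\frac{\sigma^2}{\beta n}\Big).
\]
Since $nP(\sigma^2/n)\to\infty$, it remains to let $n\to\infty$, then
$\beta\to0$, then $\gamma\to0$, and finally to let $d$ increase to the rank of
$V$. \hfill$\square$\medskip

\textbf{Proof of Corollary \ref{cor}:} Let $\lambda_j\sim cj^{-a}$ and
$k=(c/\mu^2)^{1/a}$. Riemann sums give
\[
\sum f_j\sim\frac{ka}{a+2},\qquad
\sum f_j(1-f_j)\sim\frac{ka}{(a+1)(a+2)} .
\]
Then (\ref{foc}) yields
$P(t)\sim((a+1)cL^2)^{1/(a+1)}(at/(a+2))^{a/(a+1)}$. If $\lambda_j=e^{-aj}$,
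the sum $\sum f_j(1-f_j)$ stays between two positive constants. So
$\mu^2\asymp t$ and $P(t)\sim t\log(1/t)/a$. Apply Theorem \ref{main}, using
part (a) when $V=0$.

The risk of a linear predictor depends on a centered $Q$ only through
$\Gamma_\eps$. We may therefore take $Q$ gaussian. Then $V=\Gamma_\eps$, and
the lower bound applies. \hfill$\square$\medskip

\textbf{Proof of Proposition \ref{nonunif}:} Convolve an element of
$\mathcal U$ with a small gaussian law on the line $\mathbb Rh_1$. We get
$Q_0\in\mathcal U$ with a score along $h_1$, namely the conditional expectation
of the gaussian score. So $V_{Q_0}\ne0$.

Fix $n$ and a predictor. Projecting it on the ball of radius $L\|X_{n+1}\|$
reduces its loss and bounds it by $4L^2\|X_{n+1}\|^2$. Let $Q^{(k)}$ be the
empirical measure of $k$ draws from $Q_0$. It is finitely supported, and
$\PP(Q^{(k)}\in\mathcal U)\to1$. The unconditional law of $n$ draws from
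$Q^{(k)}$ is within $n^2/k$ of $Q_0^{\otimes n}$ in total variation. Letting
$k\to\infty$ shows that the supremum in the statement is at least
$\inf_{\widehat Y}\R_n(\widehat Y,Q_0)$. Conclude by Theorem \ref{main}(b).
\hfill$\square$\medskip

\textbf{Proof of Theorem \ref{clt}:} We work on
$\mathcal T\cap\mathcal E_N(1)$, whose probability tends to one. There
$\widehat\sigma^2\to\tr V>0$. Hence $\Lambda\le C$ and $\sum w_i=O_P(r_n)$. By
Lemmas \ref{LS} and \ref{Lsel}, replacing $\xi_i^0$ by $\psi_Q(\eps_i)$ in
Proposition \ref{lin} adds an error $o_P(r_n)$. Therefore
\begin{equation}\label{expand}
\overline S_nX_{n+1}-Sf(\Gamma_N)X_{n+1}
=\sum_ic_i\psi_Q(\eps_i)+o_P(\sqrt{r_n}).
\end{equation}

We have $s_n^2=\|TX_{n+1}\|^2$ with $T=N^{-1/2}g(\Gamma_N)\Gamma_N^{1/2}$. Let
$f_j$ be the eigenvalues of $f(\Gamma_N)$. From
$\Gamma_N\preceq\Gamma+D_NG_N$ and (\ref{foc}),
\[
(1+D_N)\|T\|_\Gamma^2\ge N^{-1}\sum f_j^2-CD_N/N .
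\]
By (\ref{pinsker}), $t\sum f_j^2\ge P_{\Gamma_N}(2t)-P_{\Gamma_N}(t)$. Since
$D_N\to0$ in probability, (\ref{pert}) applies in both directions. It shows
that $P_{\Gamma_N}/P\to1$ in probability, at $t$ and at $2t$. The hypothesis on
$P$ then gives $\|T\|_\Gamma^2\ge cr_n$ with probability tending to one, for
some $c>0$.

Moreover $\|T\Gamma T\|_\infty\le2\Lambda/N=o(r_n)$, so
$\|T\Gamma T\|_2=o_P(\|T\|_\Gamma^2)$. By (\ref{A}),
$s_n^2/\|T\|_\Gamma^2\to1$ in probability. The remainder in (\ref{expand}) is
thus $o_P(s_n)$. Next, (\ref{eight}) bounds the conditional mean of
$\sum c_i^4$ by $C\sum w_i^2\le(C/N)\sum w_i=o_P(r_n^2)$. Hence
$\max|c_i|/s_n\to0$ in probability.

The weights $c_i$ are independent of the $\psi_Q(\eps_i)$, which are
independent and centered with covariance $V$. Conditionally on the weights,
Lindeberg's theorem gives the convergence of the finite-dimensional projections
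of $s_n^{-1}\sum c_i\psi_Q(\eps_i)$. This sum has covariance $V$ for every $n$,
and $\tr V<\infty$ gives tightness. \hfill$\square$

\end{document}
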